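\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Asymptotic formulae for the largest antichain of partitions ordered by refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Mathematics Subject Classification: 05D05, 05A17, 05A18, 60F05.

\noindent Keywords and phrases: Partition lattice, Rota's problem, Sperner property, Local limit theorem.

\begin{abstract}
We find the asymptotic size of a largest antichain in the lattice of partitions of an $n$-set and in the poset of partitions of the integer $n$, both ordered by refinement. Each size was previously known only up to a bounded factor. For sets the answer is given by a quadratic minimum problem. For integers the largest antichain is asymptotically no larger than the largest level. Both formulae have power-saving error terms. The proofs rest on Khintchine's representation by independent random variables and on a local limit theorem.
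\end{abstract}

\section{Introduction and Summary}

This paper concerns a question that goes back to Rota \cite{rota}: how many partitions can be chosen so that none refines another?

Let $\Pi_n$ be the set of partitions of $\{1,\dots,n\}$, and let $P_n$ be the set of partitions of the integer $n$. An integer partition is written $\eta=(\eta_1,\eta_2,\dots)$, where $\eta_j$ is the number of parts equal to $j$, and $|\eta|=\sum_j j\eta_j$. One partition \emph{refines} another if it is obtained from it by repeatedly splitting a block, or a part, in two. A \emph{level} consists of all partitions with a given number of blocks or parts. We write $d(\cdot)$ for the size of a largest antichain and $b(\cdot)$ for the size of a largest level. Always $d\ge b$, and a poset with $d=b$ is called \emph{Sperner}.

Rota asked whether $\Pi_n$ is Sperner. Canfield \cite{can78} showed that it is not when $n$ is large, and Shearer \cite{she} gave a simpler counterexample. The work of Canfield and Harper \cite{ch} and of Canfield \cite{can98} determined the order of magnitude:
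\begin{equation}\label{old1}
\frac{d(\Pi_n)}{b(\Pi_n)}\asymp n^{\kappa}(\log n)^{-\kappa-1/4},
\qquad \kappa=\frac12-\frac{e\log 2}{4}=0.0289\ldots
\end{equation}
Whether $P_n$ is Sperner is the subject of Canfield's paper \cite{can03}. The best bound known to us is that of Canfield and Engel \cite{ce}:
\begin{equation}\label{old2}
1\le \frac{d(P_n)}{b(P_n)}\le e+o(1).
\end{equation}
We replace both (\ref{old1}) and (\ref{old2}) by asymptotic formulae.

\medskip\noindent
(i) \emph{Partitions of a set.} Define $r$ by $re^r=n$, and put $\lambda_j=r^j/j!$. Call a real function $F$ on the positive integers \emph{admissible} if
\begin{equation}\label{adm}
F(i)+F(j)-F(i+j)\ge1
\end{equation}
for all $i,j\ge1$, and let
\[
\sigma_n^2=\inf\Big\{\sum_{j\ge1}\lambda_jF(j)^2:\ F\text{ admissible}\Big\}.
\]
Theorem \ref{sets} states that
\begin{equation}\label{main1}
d(\Pi_n)=\frac{|\Pi_n|}{\sqrt{2\pi}\,\sigma_n}\big(1+O(n^{-1/1000})\big).
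\end{equation}
The quantity $\sigma_n$ is in turn governed by a problem that does not involve $n$. For $t>0$ let
\begin{equation}\label{Q}
Q(t)=\inf\ \sum_{k\in\mathbb Z}\Big[\Big(\frac4e\Big)^kf_k^2+t\Big(\frac2e\Big)^kg_k^2\Big],
\end{equation}
where the real sequences $f,g$ satisfy $f_k+f_l+g_{k+l}\ge1$ for all $k,l\in\mathbb Z$. The function
\[
\Psi(x)=(e/4)^x\,Q\big(e^x/\sqrt2\big)
\]
is positive and continuous, it has period $1$, and
\begin{equation}\label{main2}
\frac{d(\Pi_n)}{b(\Pi_n)}\sim\frac{(\pi e/2)^{1/4}}{\sqrt{\Psi(er/4)}}\;n^{\kappa}(\log n)^{-\kappa-1/4}.
\end{equation}

\medskip\noindent
(ii) \emph{Partitions of an integer.} Theorem \ref{integers} shows that the constant $e$ in (\ref{old2}) can be replaced by $1$:
\begin{equation}\label{main3}
\frac{d(P_n)}{b(P_n)}=1+O\big(n^{-1/20}\log n\big).
\end{equation}
Thus $P_n$, unlike $\Pi_n$, is asymptotically Sperner. We do not decide whether it is exactly Sperner.

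By Dilworth's theorem, these formulae also give the least number of chains needed to cover each poset. Throughout, $n$ is large, and implied constants are absolute unless stated otherwise.

\section{The method and its history}

Khintchine \cite{kh} expressed counting functions through the distribution of a sum of independent variables. The variables contain a free parameter, which is chosen to centre the sum at the required value, and a local limit theorem then gives the asymptotics. Freiman and Granovsky \cite{fg} carried this out with Poisson variables for the equilibrium measures of coagulation--fragmentation processes. Their paper is our starting point. Related representations appear in \cite{at,fri}.

We apply this scheme to an unknown antichain. The local limit theorem is used for the part sizes that we leave untouched. It frees the remaining sizes from the constraint on the total, and leaves an extremal problem for independent variables.

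Let $Z_1,Z_2,\dots$ be independent, with one of the following two laws.
\begin{itemize}
\item[] \emph{Model I.} $Z_j$ is Poisson with mean $\lambda_j=r^j/j!$.
\item[] \emph{Model II.} $\Pr(Z_j=k)=(1-q^j)q^{jk}$ for $k\ge0$, where $q=e^{-s}$ and $s=\pi/\sqrt{6n}$.
\end{itemize}
In both models $Z=(Z_1,Z_2,\dots)$ is almost surely a partition of the finite number $Y=\sum_j jZ_j$.

Several ideas come from Sperner theory. The passage to a Gaussian limit ordered by a cone, and the use of additive statistics to build large antichains in $\Pi_n$, are due to Harper \cite{har85} and to Canfield and Harper \cite{ch}. Alekseev \cite{al} expressed the width of a high power of a fixed poset through a minimal variance; see \cite{eng} for this theory and its duality. Formula (\ref{main1}) is an analogue of his theorem for $\Pi_n$. For $P_n$ the limit is not Gaussian. There we add random large parts, which hardly change the distribution and from which small parts can be split off.

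We use three known results.

\medskip\noindent
{\bf (A)} (Kleitman, Edelberg and Lubell \cite{kel}.) Every finite poset has a largest antichain that is invariant under all automorphisms.

\medskip\noindent
{\bf (B)} (Harper \cite{har74}, Hsieh and Kleitman \cite{hk}; see also \cite{eng}.) A finite ranked poset is \emph{normal} if, whenever a set occupies a proportion $\alpha$ of a level, the elements covering its members occupy a proportion at least $\alpha$ of the next level. Normal posets are Sperner. A product of normal posets with log-concave level sizes is normal and has log-concave level sizes.

\medskip\noindent
{\bf (C)} (The Berry--Esseen inequality for compound Poisson variables.) In Model I, let $X=\sum_jF(j)Z_j$ have variance $\tau^2>0$. The distribution function of $(X-\E X)/\tau$ differs from the standard normal one by $O(\tau^{-3}\sum_j\lambda_j|F(j)|^3)$. This follows from the classical inequality on writing $X$ as a sum of $N$ independent identically distributed variables and letting $N\to\infty$.

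\medskip
Both problems now take the same form.

\begin{lemma}\label{rep}
The maximum of $\Pr(Z\in\A)/\Pr(Y=n)$ over antichains $\A\subset P_n$ equals $d(\Pi_n)/|\Pi_n|$ in Model I, and $d(P_n)/|P_n|$ in Model II.
\end{lemma}

\begin{proof}
In Model II,
\begin{equation}\label{geom}
\Pr(Z=\eta)=q^{|\eta|}\prod_{j\ge1}(1-q^j),
\end{equation}
which is constant on $P_n$.

In Model I, $\Pr(Z=\eta)$ is proportional on $P_n$ to $n!/\prod_j(j!)^{\eta_j}\eta_j!$. This is the number of set partitions of type $\eta$, that is, with $\eta_j$ blocks of size $j$. A type $\eta'$ properly refines $\eta$ exactly when some set partition of type $\eta'$ properly refines one of type $\eta$. So the antichains of $P_n$ correspond to the antichains of $\Pi_n$ that are invariant under permutations of $\{1,\dots,n\}$. Now apply (A).
\end{proof}

\section{Proof of the local limit theorem}

We need a local limit theorem with an error term, uniform in the value of the sum. As in \cite{fg}, we separate a short central interval from the rest of the Fourier integral.

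\begin{theorem}\label{llt}
Let $W=\sum_{k\ge1}kN_k$, where the $N_k$ are independent Poisson variables with means $\nu_k\ge0$. Put $B^2=\sum k^2\nu_k$ and $\rho=\sum k^3\nu_k$. Suppose that $\rho<\infty$, $B\ge2$ and, for some $c_0>0$,
\begin{equation}\label{H}
V(\theta):=\sum_k\nu_k(1-\cos k\theta)\ge c_0\min(B^2\theta^2,\log^2B),\qquad|\theta|\le\pi .
\end{equation}
Then, uniformly in $y\in\mathbb Z$,
\[
\sqrt{2\pi}\,B\Pr(W=y)=e^{-(y-\E W)^2/2B^2}+O(\rho/B^3),
\]
where the implied constant depends only on $c_0$.
\end{theorem}

\begin{proof}
We may assume $c_0\le1/2$. The characteristic function of $W-\E W$ is $e^{\psi(\theta)}$, where
\[
\psi(\theta)=\sum_k\nu_k(e^{ik\theta}-1-ik\theta)=-\tfrac12B^2\theta^2+O(\rho|\theta|^3)
\]
and $\operatorname{Re}\psi=-V$. For $|\theta|\le B^{-1}\log B$, the inequality $|e^z-e^w|\le|z-w|\max(|e^z|,|e^w|)$ gives
\[
|e^{\psi(\theta)}-e^{-B^2\theta^2/2}|\ll\rho|\theta|^3e^{-c_0B^2\theta^2}.
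\]
The right side has integral $O(\rho/B^4)$. The integral of $|e^\psi|$ over the rest of $[-\pi,\pi]$, and that of $e^{-B^2\theta^2/2}$ over the rest of $\mathbb R$, are $O(e^{-c_0\log^2B})=O(B^{-2})$. Since $\rho\ge B^2$, Fourier inversion finishes the proof.
\end{proof}

In Model I we shall often use the inequalities
\begin{equation}\label{decay}
\lambda_{j-1}\le\tfrac45\lambda_j\quad(j\le\tfrac34r),\qquad
\lambda_{j+1}\le\tfrac45\lambda_j\quad(j\ge\tfrac54r).
\end{equation}

\begin{corollary}\label{cor1}
In Model I, let $I=\{j:\frac34r<j<\frac54r\}$ and $Y'=\sum_{j\in I}jZ_j$. Then
\[
\max_y\Pr(Y'=y)\le\big(1+O(n^{-0.02})\big)\Pr(Y=n).
\]
\end{corollary}

\begin{proof}
For $Y$ we have $\E Y=n$, $B^2=n(r+1)$ and $\rho\ll nr^2$. The bound $\lambda_j\le(er/j)^j$ gives $\lambda_j\le e^{0.972r}$ for $j\notin I$. By (\ref{decay}), the variances of $Y$ and $Y'$ therefore differ by $O(n^{0.98})$.

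It remains to check (\ref{H}) for both sums. We use only the terms with $|k-r|\le\sqrt r$, for which $\lambda_k\gg e^r/\sqrt r$. If $|\theta|\le1/r$, they give $V(\theta)\gg e^rr^2\theta^2=nr\theta^2$. If $1/r\le|\theta|\le\pi$, then for one of any two consecutive $k$ the distance from $k\theta$ to $2\pi\mathbb Z$ is at least $|\theta|/2$. Hence $V(\theta)\gg e^r/r^2$.
\end{proof}

\begin{corollary}\label{cor2}
In Model II, $\Pr(Y=n)\asymp s^{3/2}$. For $K\le s^{-1/2}$,
\begin{equation}\label{trans}
\max_y\Pr\Big(\sum_{j>K}jZ_j=y\Big)\le\big(1+O(\sqrt s)\big)\Pr(Y=n).
\end{equation}
Moreover,
\begin{equation}\label{level}
b(P_n)\ge\big(1-O(\sqrt s)\big)\frac se\,|P_n|.
\end{equation}
\end{corollary}

The main term in (\ref{level}) is known (see \cite{ce}). We include the proof for the sake of the error term.

\begin{proof}
The variable $jZ_j$ is compound Poisson, with jumps $jl$ of intensity $q^{jl}/l$ for $l\ge1$. So every subsum of $Y$ has the form required in Theorem \ref{llt}. Consider a subsum that contains all $j\in[1/s,2/s]$. Then $\nu_k\ge e^{-2}$ on this interval. Also
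\[
\sum_kk^a\nu_k\le\sum_{j,l}j^al^{a-1}q^{jl}\ll s^{-a-1},\qquad a=2,3.
\]
Hence $B^2\asymp s^{-3}$ and $\rho/B^3\ll\sqrt s$.

For $|\theta|\le s$ we have $V(\theta)\gg s^{-3}\theta^2$. Let $N\sim1/s$ be the number of integers in $[1/s,2/s]$. For $s\le|\theta|\le\pi$,
\[
V(\theta)\ge e^{-2}\Big(N-\Big|\frac{\sin(N\theta/2)}{\sin(\theta/2)}\Big|\Big)\gg N .
\]
Thus Theorem \ref{llt} applies to every such subsum, with error $O(\sqrt s)$.

We have $\E Y=\sum_jj/(e^{sj}-1)=n+O(1/s)$. Deleting the terms with $j\le K$ lowers the variance by at most $K/s^2$. The first two assertions follow.

For the third, let $k=\lceil s^{-1}\log(1/s)\rceil$, so that $q^k=s(1+O(s))$. By conjugation, there are as many partitions with $k$ parts as with largest part $k$. By (\ref{geom}), their proportion in $P_n$ is
\[
q^k\prod_{j>k}(1-q^j)\cdot\frac{\Pr(\sum_{j\le k}jZ_j=n-k)}{\Pr(Y=n)} .
\]
The product over $j>k$ is $e^{-1}(1+O(s))$. Deleting the terms with $j>k$ changes the mean by $O(k)$ and the variance by $O(k^2)$. So the last fraction is $1+O(\sqrt s)$.
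\end{proof}

\section{The asymptotic formula for $d(\Pi_n)$}

In this section we work in Model I. Put
\[
x=er/4,\qquad m=\lfloor x\rfloor,\qquad\Lambda=\lambda_m,\qquad t_n=e^{x-m}/\sqrt2 .
\]
Stirling's formula gives
\begin{equation}\label{stir}
\Lambda\sim\frac{4^me^{x-m}}{\sqrt{2\pi x}}=n^{1-2\kappa+o(1)},\qquad\lambda_{2m}\sim t_n\Lambda,
\end{equation}
where $1-2\kappa=0.942\ldots$ So blocks of sizes $m$ and $2m$ occur in comparable numbers. We first show that only sizes near these two affect $\sigma_n$.

For an integer $U$ with $1\le U\le r/100$, let
\[
J_1=\{j:|j-m|\le2U\},\qquad J_2=\{j:|j-2m|\le4U\},\qquad J=J_1\cup J_2 .
\]
The set $J_1$ lies below $\frac34r$, and $J_2$ lies above $\frac54r$. Call a real function $F$ on $J$ \emph{feasible} if (\ref{adm}) holds for $i,j\in J_1$. Let $\sigma^2(U)$ be the minimum of $\sum_{j\in J}\lambda_jF(j)^2$ over feasible $F$. Clearly $\sigma(U)\le\sigma_n$.

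The minimizer $F_0$ is unique, by strict convexity. Truncating values to $[0,1]$ on $J_1$ and to $[-1,0]$ on $J_2$ preserves feasibility, so $F_0$ takes its values in these intervals. Also
\begin{equation}\label{order}
\sigma^2(U)\asymp\Lambda .
\end{equation}
The lower bound follows from $2F_0(m)-F_0(2m)\ge1$. For the upper bound, apply (\ref{decay}) to the feasible function equal to $1$ for $j<m$, to $-1$ for $j\ge2m$, and to $0$ otherwise.

\begin{lemma}\label{local}
There is a constant $U_0$ such that, for $U_0\le U\le r/100$, some admissible $F$ vanishes on $I$ and satisfies
\[
\sum_j\lambda_jF(j)^2\le\big(1+O((4/5)^{U/2})\big)\sigma^2(U),\qquad\sum_j\lambda_j|F(j)|^3\ll\Lambda .
\]
In particular, $\sigma_n^2=\big(1+O((4/5)^{U/2})\big)\sigma^2(U)$.
\end{lemma}

\begin{proof}
Let $j\in J$ and $m+U<j<2m-U$. Then $\lambda_j\gg(5/4)^U\Lambda$, so (\ref{order}) gives $|F_0(j)|\le\varepsilon:=C(4/5)^{U/2}$ for an absolute constant $C$. Choose $U_0$ so that $\varepsilon\le1/6$. Let $F_1$ have the sign of $F_0$ and the absolute value
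\[
\min\Big(1,\frac{(|F_0|-\varepsilon)_+}{1-3\varepsilon}\Big).
\]
Each constraint says that three absolute values have sum at least $1$, so $F_1$ is feasible. It vanishes at the points of $J$ strictly between $m+U$ and $2m-U$.

Put $R=2m+U$ and define
\[
F(j)=\begin{cases}
3,&j<m-U,\\
F_1(j),&|j-m|\le U\ \text{ or }\ |j-2m|\le U,\\
0,&m+U<j<2m-U,\\
-3(j-R),&j>R .
\end{cases}
\]
We verify (\ref{adm}) for $i\le j$ in three cases.

\emph{Case 1: $i+j>R$.} We have $F(k)\ge-1-3(k-R)_+$ for all $k$. Also
\[
(i+j-R)-(i-R)_+-(j-R)_+\ge1 .
\]
So the left side of (\ref{adm}) is at least $3-2=1$.

\emph{Case 2: $i+j\le R$ and $i<m-U$.} Here $F(i)=3$. Either $F(j)=F(i+j)=3$, or $F(j)\ge-1$ and $F(i+j)\le1$. In both situations (\ref{adm}) holds.

\emph{Case 3: $i+j\le R$ and $i\ge m-U$.} Then $i,j\in J_1$, and $F$ agrees with $F_1$ at $i$, $j$ and $i+j$.

Thus $F$ is admissible. By (\ref{decay}), the ranges $j<m-U$ and $j>R$ contribute $O((4/5)^U\Lambda)$ to each of the two sums. Elsewhere $F$ is zero or $|F|\le\min(1,|F_0|/(1-3\varepsilon))$. This gives both estimates.
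\end{proof}

\begin{lemma}\label{eval}
The function $\Psi$ is positive and continuous, it has period $1$, and
\[
\sigma_n^2\sim\frac{4^x\,\Psi(x)}{\sqrt{2\pi x}} .
\]
\end{lemma}

\begin{proof}
The argument for (\ref{order}), applied to (\ref{Q}), gives
\[
\frac t{1+4t}\le Q(t)\le\frac e{4-e}+\frac{et}{e-2}.
\]
Replacing $f_k$ by $f_{k-1}$ and $g_k$ by $g_{k-2}$ preserves the constraints and shows that $Q(et)=(4/e)Q(t)$. Hence $\Psi$ has period $1$.

Let $Q_U(t)$ be the value of (\ref{Q}) when we keep only the $f_k$ with $|k|\le2U$, the $g_k$ with $|k|\le4U$, and the constraints among them. Then $Q_U\le Q$, and $Q_U$ increases with $U$. The minimizers take values in $[0,1]$, so a subsequence converges coordinatewise to a pair that satisfies all the constraints. By Fatou's lemma, $Q_U(t)\to Q(t)$. The functions $\log Q_U$ and $\log Q$ are $1$-Lipschitz in $\log t$. Hence $Q$ is continuous and the convergence is uniform on compact subsets of $(0,\infty)$.

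For fixed $k$ we have $\lambda_{m+k}\sim(4/e)^k\Lambda$ and $\lambda_{2m+k}\sim t_n(2/e)^k\Lambda$. Setting $f_k=F(m+k)$ and $g_k=-F(2m+k)$, we obtain $\sigma^2(U)\sim\Lambda Q_U(t_n)$ for fixed $U$. Now let $U\to\infty$. Lemma \ref{local} gives $\sigma_n^2\sim\Lambda Q(t_n)$. By (\ref{stir}), this is asymptotic to $4^x\Psi(x-m)/\sqrt{2\pi x}$.
\end{proof}

From now on, $U=\lfloor r/100\rfloor$ and $\sigma=\sigma(U)$. Then $(4/5)^{U/2}=O(n^{-1/1000})$. Within $J_1$ and within $J_2$, consecutive $\lambda_j$ differ by a factor of at most $1.52$. So (\ref{stir}) and (\ref{order}) give
\begin{equation}\label{sizes}
\lambda_j\ge n^{0.92}\quad(j\in J),\qquad\sigma\ge n^{0.47}.
\end{equation}

\begin{lemma}\label{lower}
Some antichain $\A\subset P_n$ satisfies
\[
\frac{\Pr(Z\in\A)}{\Pr(Y=n)}\ge\frac{1-O(n^{-1/1000})}{\sqrt{2\pi}\,\sigma}.
\]
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{local} and put $X(\eta)=\sum_jF(j)\eta_j$. Every split raises $X$ by at least $1$. So the partitions of $n$ for which $X$ lies in a given half-open unit interval form an antichain.

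The variable $X(Z)$ depends only on $(Z_j)_{j\notin I}$. Conditioning on $Y=n$ multiplies the probability of a value $(z_j)_{j\notin I}$ of this vector by
\[
\Pr\Big(Y'=n-\sum_{j\notin I}jz_j\Big)\Big/\Pr(Y=n).
\]
By Corollary \ref{cor1}, this factor is at most $1+O(n^{-0.02})$. The conditional and unconditional laws therefore differ by $O(n^{-0.02})$ in total variation.

Let $\tau^2=\sum_j\lambda_jF(j)^2$ and $h=\lceil\tau n^{-0.01}\rceil$. By (C),
\[
\Pr\big(-h\le X(Z)-\E X(Z)<h\ \big|\ Y=n\big)=\frac{2h}{\sqrt{2\pi}\,\tau}\big(1+O(n^{-0.01})\big).
\]
Since $\tau=\sigma(1+O(n^{-1/1000}))$, one of the $2h$ unit intervals in this range gives the required antichain.
\end{proof}

For the upper bound we show that many translates of an antichain fit disjointly into a thin slab.

\begin{lemma}\label{upper}
Every antichain $\A\subset P_n$ satisfies
\[
\frac{\Pr(Z\in\A)}{\Pr(Y=n)}\le\frac{1+O(n^{-0.02})}{\sqrt{2\pi}\,\sigma}.
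\]
\end{lemma}

\begin{proof}
\emph{Step 1: removing the constraint on the total.} Let $p$ be the law of $Z_J=(Z_j)_{j\in J}$. For each $y$, among the antichains of partitions of $y$ with all parts in $J$, choose one, $\B_y$, of largest $p$-measure. Put $\B=\bigcup_y\B_y$. Conditioning on the $Z_j$ with $j\notin J$, we get
\[
\Pr(Z\in\A)\le\sum_y\Pr\Big(\sum_{j\notin J}jZ_j=n-y\Big)p(\B_y)\le p(\B)\max_y\Pr(Y'=y).
\]
The last step holds because $I$ and $J$ are disjoint. By Corollary \ref{cor1}, it suffices to prove
\begin{equation}\label{goal}
p(\B)\le\frac{1+O(n^{-0.2})}{\sqrt{2\pi}\,\sigma}.
\end{equation}

\emph{Step 2: a direction of splitting.} Give $\mathbb R^J$ the inner product $\langle z,z'\rangle=\sum_jz_jz_j'/\lambda_j$, with norm $\|\cdot\|$, and let $\mathbf e_j$ be the coordinate vectors. A \emph{move} is a vector $\Delta=\mathbf e_i+\mathbf e_j-\mathbf e_{i+j}$ with $i,j\in J_1$. There are $O(r^2)$ moves.

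Let $v=\sum_\Delta\gamma_\Delta\Delta$ be the point of least norm in their convex hull. Its coordinates sum to $1$, so $v\ne0$. Also $\langle v,\Delta\rangle\ge\|v\|^2$ for every move. Thus the function $j\mapsto v_j/(\lambda_j\|v\|^2)$ is feasible, and its weighted sum of squares is $\|v\|^{-2}$. On the other hand, $1\le\sum_jF_0(j)v_j\le\sigma\|v\|$. Hence this function is $F_0$, and $\|v\|=1/\sigma$.

Write $\lambda=(\lambda_j)_{j\in J}$ and
\[
\xi(z)=\sum_{j\in J}F_0(j)(z_j-\lambda_j)=\frac{\langle z-\lambda,v\rangle}{\|v\|^2}.
\]
Then $\xi(z)v$ is the orthogonal projection of $z-\lambda$ on the line spanned by $v$.

\emph{Step 3: a chain in this direction.} For each move with $\gamma_\Delta>0$, put a mark labelled $\Delta$ at every integer multiple of $1/\gamma_\Delta$ on the real line. Read the marks from left to right, breaking ties arbitrarily. This gives a doubly infinite sequence of moves. Let $S_k$, $k\in\mathbb Z$, be its partial sums, with $S_0=0$.

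A run of consecutive marks spanning a length $\ell$ contains $\gamma_\Delta\ell+O(1)$ marks labelled $\Delta$, and so $\ell+O(r^2)$ marks in all. Hence
\begin{equation}\label{disc}
\sum_{j\in J}|(S_k-kv)_j|=O(r^2),\qquad k\in\mathbb Z .
\end{equation}

The points $z-S_k$, for $z\in\B$ and $k\in\mathbb Z$, are all distinct. Indeed, suppose that $z-S_k=z'-S_{k'}$ with $k<k'$. Then $z'-z$ is a nonempty sum of moves. Moves remove parts only from $J_2$ and create parts only in $J_1$, so these splits can all be performed on $z$. Thus $z'$ properly refines $z$, which is impossible in $\B$.

\emph{Step 4: packing.} Let $\B'$ consist of the $z\in\B$ with $\|z-\lambda\|\le\log^2n$. Chernoff's bound in each of the at most $r$ coordinates gives $p(\B\setminus\B')=O(1/n)$. For integer vectors $z$ with $\|z-\lambda\|\le2\log^2n$, Stirling's formula and (\ref{sizes}) give
\begin{equation}\label{gauss}
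p(z)=\big(1+O(n^{-0.4})\big)\,e^{-\|z-\lambda\|^2/2}\prod_{j\in J}(2\pi\lambda_j)^{-1/2}.
\end{equation}

Put $h=n^{1/4}$. Let $z\in\B'$, and let $k$ be one of the at least $2h-1$ integers with $|k-\xi(z)|\le h$. We have
\[
z-S_k-\lambda=\big(z-\lambda-\xi(z)v\big)+(\xi(z)-k)v-(S_k-kv).
\]
The first term is orthogonal to $v$ and has norm at most $\|z-\lambda\|$. By (\ref{sizes}), (\ref{disc}) and $|F_0|\le1$,
\[
\|z-S_k-\lambda\|\le\|z-\lambda\|+O(n^{-0.22}),\qquad|\xi(z-S_k)|\le h+O(r^2).
\]
So (\ref{gauss}) gives $p(z-S_k)\ge(1-O(n^{-0.2}))p(z)$. Sum over $z$ and $k$, and use Step 3 and then (C):
\[
(2h-1)\big(1-O(n^{-0.2})\big)p(\B')\le\Pr\big(|\xi(Z_J)|\le h+O(r^2)\big)\le\frac{2h+O(r^2)}{\sqrt{2\pi}\,\sigma}.
\]
This proves (\ref{goal}).
\end{proof}

\begin{theorem}\label{sets}
The size of a largest antichain in $\Pi_n$ satisfies (\ref{main1}) and (\ref{main2}).
\end{theorem}

\begin{proof}
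Lemmas \ref{rep}, \ref{local}, \ref{lower} and \ref{upper} give (\ref{main1}). The number of blocks of a random set partition has variance asymptotic to $n/r^2$ and obeys a local limit theorem \cite{har67,eng}. Thus $b(\Pi_n)\sim|\Pi_n|\,r/\sqrt{2\pi n}$, and
\[
\frac{d(\Pi_n)}{b(\Pi_n)}\sim\frac{\sqrt n}{r\sigma_n}.
\]
Now insert Lemma \ref{eval}, together with $2^x=(n/r)^{1/2-\kappa}$ and $r\sim\log n$. This gives (\ref{main2}).
\end{proof}

\section{The asymptotic formula for $d(P_n)$}

In this section we work in Model II. Put
\[
K=\lfloor n^{1/20}\rfloor,\qquad T=K^3,\qquad L=KT,\qquad\delta=n^{-1/20}\log n,
\]
and let $D=\sum_{j>K}q^j\sim1/s$. Take variables $G_{il}$, for $1\le i\le K$ and $1\le l\le T$, independent of each other and of $Z$, with
\[
\Pr(G_{il}=j)=q^j/D,\qquad j>K .
\]
Let $Z^*$ be the partition obtained by adding the $L$ parts $G_{il}$ to $Z$. Parts of size $i$ will be split off from $G_{i1},\dots,G_{iT}$. We first check that $Z$ may be replaced by $Z^*$.

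\begin{lemma}\label{add}
For every $\A\subset P_n$,
\[
\frac{|\A|}{|P_n|}\le(1+O(\delta))\frac{\Pr(Z^*\in\A)}{\Pr(Y=n)}+O(1/n).
\]
\end{lemma}

\begin{proof}
Let $N(\eta)$ be the number of distinct part sizes of $\eta$ that exceed $K$. Then $N(Z)$ is a sum of independent indicators and has mean $D$. Call $\eta$ \emph{typical} if $N(\eta)\ge D-s^{-1/2}\log n$. By Chernoff's bound, $Z$ fails to be typical with probability at most $e^{-(\log n)^2/2}$. Since $\Pr(Y=n)\asymp s^{3/2}$, all but a proportion $O(1/n)$ of the members of $P_n$ are typical.

Let $\eta$ be typical, and choose an ordered $L$-tuple of distinct part sizes of $\eta$ exceeding $K$. By (\ref{geom}), the probability that $(G_{il})$ equals this tuple and $Z^*=\eta$ is exactly $D^{-L}\Pr(Z=\eta)$. As $L\le n^{1/5}$, it follows that
\[
\frac{\Pr(Z^*=\eta)}{\Pr(Z=\eta)}\ge\Big(\frac{N(\eta)-L}{D}\Big)^L\ge1-O(L\sqrt s\log n)=1-O(\delta).
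\]
Sum over the typical members of $\A$.
\end{proof}

By division with remainder, write
\[
G_{il}=K+1+R_{il}+iX_{il},\qquad0\le R_{il}<i,\quad X_{il}\ge0 .
\]
The variables $R_{il}$ and $X_{il}$ are independent, and $X_{il}$ has the same geometric law as $Z_i$. Put
\[
M_i=Z_i+\sum_{l=1}^TX_{il},\qquad M=(M_1,\dots,M_K),
\]
\[
\omega(M)=\max_k\Pr(Z_1+\dots+Z_K=k\mid M).
\]

\begin{lemma}\label{fibre}
For every antichain $\A\subset P_n$,
\[
\Pr(Z^*\in\A)\le\big(1+O(\sqrt s)\big)\Pr(Y=n)\,\E\,\omega(M).
\]
\end{lemma}

\begin{proof}
Condition on $M$, on all the $R_{il}$, and on $(Z_j)_{j>K}$. Independent geometric variables with a common law are uniformly distributed given their sum. So the array $X=(X_{il})$ is uniform on $C=C_1\times\dots\times C_K$, where
\[
C_i=\Big\{u\in\mathbb Z_{\ge0}^T:\ \sum_lu_l\le M_i\Big\}.
\]
Order these sets coordinatewise. The poset $C_i$ consists of the lowest $M_i+1$ levels of the product of chains $\{0,\dots,M_i\}^T$, so it is normal by (B). Its level sizes $\binom{k+T-1}{T-1}$ are log-concave in $k$. By (B) again, $C$ is Sperner. Its levels are the sets on which $Z_1+\dots+Z_K$ is constant. Hence each antichain of $C$ has conditional probability at most $\omega(M)$.

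Under the conditioning, $Z^*$ is a function of $X$. Lowering $X_{il}$ by $1$ lowers $G_{il}$ by $i$ and raises $Z_i$ by $1$, which is a split. Therefore $\{X:Z^*\in\A\}$ is an antichain of $C$. It is empty unless $|Z^*|=n$. Now
\[
|Z^*|=\sum_{j>K}jZ_j+\sum_iiM_i+\sum_{i,l}(K+1+R_{il}),
\]
and the first sum is independent of $M$ and of the $R_{il}$. Consequently
\[
\Pr(Z^*\in\A)\le\max_y\Pr\Big(\sum_{j>K}jZ_j=y\Big)\,\E\,\omega(M),
\]
and (\ref{trans}) completes the proof.
\end{proof}

\begin{lemma}\label{omega}
$\E\,\omega(M)\le(1+O(\delta))\,s/e$.
\end{lemma}

\begin{proof}
We begin with the unconditional law. By the $q$-binomial theorem,
\[
\Pr(Z_1+\dots+Z_K=k)=(1-q^K)q^k\prod_{i=1}^{K-1}(1-q^{k+i}).
\]
With $y=q^{k+K}$, this is at most
\begin{equation}\label{peak}
sq^{-K}Ky(1-y)^{K-1}\le sq^{-K}\Big(1-\frac1K\Big)^{K-1}=\frac se\big(1+O(1/K)\big).
\end{equation}

To measure the effect of conditioning on $M$, we use standard properties of the entropy $\mathsf H$ and the mutual information $\mathsf I$; see \cite{ct}. The $T+1$ summands of $M_i$ are independent and identically distributed. Hence
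\[
(T+1)\,\mathsf I(Z_i;M_i)\le\mathsf I(Z_i,X_{i1},\dots,X_{iT};M_i)=\mathsf H(M_i).
\]
The geometric law has the largest entropy for a given mean, so $\mathsf H(M_i)\le1+\log(1+\E M_i)\ll\log n$. The pairs $(Z_i,M_i)$ are independent, and therefore
\[
\mathsf I(Z_1,\dots,Z_K;M)\ll\frac{K\log n}T\ll\delta^2 .
\]

Let $\alpha$ and $\beta$ be the conditional laws of $Z_1$ and of $Z_2+\dots+Z_K$ given $M$. Let $\bar\alpha$ and $\bar\beta$ be their unconditional laws. The inequalities of Pinsker and Jensen give
\[
\E\|\alpha-\bar\alpha\|_1\ll\delta,\qquad\E\|\beta-\bar\beta\|_1\ll\delta .
\]
Furthermore,
\[
\omega(M)=\|\alpha*\beta\|_\infty\le\|\bar\alpha*\bar\beta\|_\infty+\|\alpha\|_\infty\|\beta-\bar\beta\|_1+\|\bar\beta\|_\infty\|\alpha-\bar\alpha\|_1 .
\]
The first term on the right is bounded by (\ref{peak}). For $0\le k\le M_1$, the probability $\alpha(k)$ is proportional to $\binom{M_1-k+T-1}{T-1}$, so it is largest at $k=0$. Thus $\E\|\alpha\|_\infty=\Pr(Z_1=0)\le s$. The random laws $\alpha$ and $\beta$ are independent, and $\|\bar\beta\|_\infty\le1-q^2\le2s$. So the last two terms have expectation $O(s\delta)$.
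\end{proof}

\begin{theorem}\label{integers}
Both $d(P_n)$ and $b(P_n)$ are equal to
\[
\frac{\pi}{e\sqrt{6n}}\,|P_n|\,\big(1+O(n^{-1/20}\log n)\big).
\]
In particular, (\ref{main3}) holds.
\end{theorem}

\begin{proof}
Lemmas \ref{add}, \ref{fibre} and \ref{omega} give $d(P_n)\le(1+O(\delta))(s/e)|P_n|$. Combine this with (\ref{level}) and $b(P_n)\le d(P_n)$.
\end{proof}

\noindent{\bf Concluding remark}

\noindent
Two questions remain. The first is whether $d(P_n)=b(P_n)$ exactly. Our proof discards a small exceptional set and approximates the uniform measure, so it cannot give equality. The second is whether the periodic function $\Psi$ is nonconstant. The proof of Lemma \ref{eval} expresses it as a limit of finite convex quadratic programs, but we know no closed form. The exponents $1/1000$ and $1/20$ in the error terms have not been optimized.

\end{document}
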